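\documentclass[aps,pra,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}

\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\EB}{\mathrm{EB}}
\newcommand{\EA}{\mathrm{EA}}
\newcommand{\Sep}{\mathrm{Sep}_{+}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\proj}[1]{\lvert #1\rangle\!\langle #1\rvert}

\begin{document}

\title{Entanglement-Source Placement Beyond Qubits and Beyond Feasibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An entanglement source can be placed at one end of a line of two noisy channels or between them. For qubit channels it was recently proved that the midpoint delivers some entanglement whenever an endpoint does. The extension to higher dimensions and a conjectured quantitative version were left open, and both are settled here. The ordering holds for all channels only in dimension two: for every $d\ge3$ there is a unital channel $\Lambda$ such that $\Lambda\otimes\Lambda$ is entanglement annihilating while $\Lambda\circ\Lambda$ is not entanglement breaking. Both proposed forms of transpose factorization therefore fail for qutrits. The ordering does extend to every dimension for a line of two identical real channels, provided the endpoint source has Schmidt number at most two. An explicit qutrit pair shows that the channels must be identical for this conclusion. Finally, the conjectured semidefinite-programming inequality for qubit channels is false, and the negativity delivered from an endpoint can exceed the best midpoint negativity by an arbitrarily large factor.
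\end{abstract}

\maketitle

\section{Introduction}

Two parties who want to share entanglement across a noisy line have to decide where to put the source. Suppose that the line has two segments, described by channels $\Lambda_1$ and $\Lambda_2$ on a $d$-dimensional system. A source at the junction and a source at the first endpoint give rise to the maps
\begin{equation}
\Lambda_{\mathrm{mid}}=\Lambda_1\otimes\Lambda_2,
\qquad
\Lambda_{\mathrm{edge}}=\id\otimes(\Lambda_2\circ\Lambda_1).
\end{equation}
A placement is called feasible if some input leads to an entangled output. The midpoint is infeasible exactly when $\Lambda_1\otimes\Lambda_2$ is entanglement annihilating (EA) \cite{MZ}. The endpoint is infeasible exactly when $\Lambda_2\circ\Lambda_1$ is entanglement breaking (EB) \cite{HSR}.

Masajada, Fellous-Asiani, and Streltsov made two conjectures about qubit lines \cite{MFS}. The first is the feasibility ordering
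\begin{equation}
\Lambda_1\otimes\Lambda_2\in\EA
\;\Longrightarrow\;
\Lambda_2\circ\Lambda_1\in\EB .
\label{eq:ordering}
\end{equation}
The second bounds the endpoint negativity by the value of a semidefinite program (SDP) for the midpoint. They found no violation of it among $200{,}000$ randomly generated channels. M\'arquez Gonz\'alez then proved Eq.~\eqref{eq:ordering} for all qubit channels \cite{MG}. He left the SDP inequality open. He also asked whether unital channels in higher dimensions admit the factorization on which his proof rests,
\begin{equation}
\Lambda^T=\mathcal F\circ\Lambda\circ\mathcal E .
\label{eq:factor}
\end{equation}
In the strong form of the question, $\mathcal F$ and $\mathcal E$ are invertible completely positive (CP) filters. In the weak form, $\mathcal F$ is positive and $\mathcal E$ is CP.

The present work resolves these problems. Theorem~\ref{thm:main} shows that Eq.~\eqref{eq:ordering} fails for every $d\ge3$, even for two copies of one unital channel with real Choi matrix. This rules out both forms of Eq.~\eqref{eq:factor}. Theorem~\ref{thm:twoEB} gives a version of the ordering that is valid in every dimension: for two copies of a real channel, it holds for endpoint sources of Schmidt number at most two. Theorem~\ref{thm:pair} shows that this version fails for distinct channels. Theorem~\ref{thm:neg} disproves the SDP inequality for qubits, together with every weakening of it by a constant factor. All proofs are analytic.

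Section~II sets up notation and standard tools. Section~III proves the four theorems. Section~IV interprets them for source placement and adds a dimension-independent fidelity bound. Section~V discusses earlier work, Sec.~VI states what remains open, and Sec.~VII concludes.

\section{Preliminaries}

\subsection{Maps, Choi operators, and separability}

Let $M_d$ denote the complex $d\times d$ matrices, $\theta$ the transposition, and $\Phi_K(Z)=KZK^\dagger$. Composition of maps is often written as juxtaposition. The Hilbert--Schmidt adjoint of $\Lambda$ is $\Lambda^\dagger$. Its transpose and its complex conjugate are $\Lambda^T=\theta\Lambda^\dagger\theta$ and $\overline\Lambda=\theta\Lambda\theta$. A map is \emph{real} if $\overline\Lambda=\Lambda$, that is, if its Choi matrix is real. The symbol $\Tr$ denotes the trace of a matrix, and $\tr$ the trace of a linear map on matrices.

Put $\ket\Omega=\sum_i\ket{ii}$, $\ket K=(I\otimes K)\ket\Omega$, and $\psi_K=\proj K$. The Choi operator is $C(\Lambda)=(\id\otimes\Lambda)(\proj\Omega)$, and the Choi state of a channel is $J(\Lambda)=C(\Lambda)/d$. Two standard identities will be used:
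\begin{align}
(\Lambda_1\otimes\Lambda_2)(\psi_K)&=C(\Lambda_2\Phi_K\Lambda_1^T),
\label{eq:transfer}\\
\bra{M^\dagger}C(\Lambda)^{T_A}\ket{M^\dagger}&=\tr(\Phi_M\Lambda\theta).
\label{eq:pt}
\end{align}
In particular, $\tr(\Lambda\theta)<0$ implies that $C(\Lambda)^{T_A}=C(\Lambda\theta)$ is not positive, so that $\Lambda\notin\EB$.

The closed convex cone of separable operators is $\Sep$. Its dual cone consists of the block-positive operators, which are the Hermitian operators with nonnegative expectation in every product vector. In dimensions $2\times2$ and $2\times3$, a state is separable if and only if it has positive partial transpose (PPT) \cite{HHH}. A bipartite map is EA if it sends every positive operator into $\Sep$. Following Ref.~\cite{CMW}, a channel $\Lambda$ is \emph{2-EB} if $\id_2\otimes\Lambda$ is EA, where $\id_2$ acts on a qubit. Equivalently, $\id\otimes\Lambda$ disentangles every input of Schmidt number at most two.

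\subsection{Sufficient conditions for entanglement annihilation}

The EA property is preserved by nonnegative linear combinations, by CP preprocessing, and by local positive postprocessing. Two further facts are needed.

\begin{lemma}[One entanglement-breaking factor]
\label{lem:EBpos}
If $\mathcal E$ is EB and $\mathcal P$ is positive, then $\mathcal E\otimes\mathcal P$ is EA.
\end{lemma}

\begin{proof}
Write $\mathcal E(Z)=\sum_i\bra{u_i}Z\ket{u_i}\proj{v_i}$ \cite{HSR}. The image of $\rho\ge0$ is $\sum_i\proj{v_i}\otimes\mathcal P(\bra{u_i}\rho\ket{u_i})$, which is separable.
\end{proof}

\begin{lemma}[Unital qubit criterion; Proposition 1 of Ref.~\cite{FRZ}]
\label{lem:FRZ}
Let $\Upsilon_1$ and $\Upsilon_2$ be unital qubit channels. If the squared singular values of each $3\times3$ Bloch matrix sum to at most one, then $\Upsilon_1\otimes\Upsilon_2$ is EA.
\end{lemma}

\subsection{Rotation-covariant qutrit maps}

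The group $SO(3)$ acts on Hermitian $3\times3$ matrices through $\Phi_R$. This space splits as $\mathsf V_0\oplus\mathsf V_1\oplus\mathsf V_2$, into multiples of $I$, imaginary antisymmetric matrices, and real symmetric traceless matrices. The space $\mathsf V_j$ is irreducible of spin $j$, and $\Pi_j$ denotes the orthogonal projection onto it. Thus $\theta=\Pi_0-\Pi_1+\Pi_2$. The spin matrices $(S_k)_{lm}=-i\epsilon_{klm}$ span $\mathsf V_1$. With $\mathbb F$ the flip operator,
\begin{equation}
C(\Pi_0+t\Pi_1+s\Pi_2)=\frac{1-s}{3}I+\frac{s+t}{2}\proj\Omega+\frac{s-t}{2}\mathbb F .
\label{eq:covchoi}
\end{equation}

A vector $n\in\mathbb C^3$ is \emph{null} if $n^Tn=0$. The unit null vectors are $(e+if)/\sqrt2$ with $e,f$ real and orthonormal. They form a connected real-analytic manifold on which $SO(3)$ acts transitively; let $dn$ be its invariant probability measure. The squared norms of $\Pi_j(\proj n)$ are $1/3$, $1/2$, and $1/6$ for $j=0,1,2$. Schur's lemma therefore gives
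\begin{equation}
3\int\bra nZ\ket n\,\proj n\,dn=\big(\Pi_0+\tfrac12\Pi_1+\tfrac1{10}\Pi_2\big)(Z),
\qquad
5\int\proj{n\otimes n}\,dn=P_5,
\label{eq:coherent}
\end{equation}
where $P_5$ projects onto the symmetric tensors orthogonal to $\ket\Omega$.

\section{Main results}

\subsection{Failure of the ordering in every dimension above two}

The construction starts from a covariant channel for which both placements are exactly at the threshold of feasibility. A perturbation with no mirror symmetry then moves the endpoint across the threshold, but not the midpoint. Define
\begin{equation}
\Lc_t=\Pi_0+t\Pi_1+\tfrac1{10}\Pi_2,
\qquad a=\sqrt{7/20},
\qquad \Lc=\Lc_a .
\end{equation}
By Eq.~\eqref{eq:covchoi}, the smallest eigenvalue of $C(\Lc)$ is $(7/10-a)/2>0$. Hence $\Lc$ is a unital channel in the interior of the CP cone. The value of $a$ is chosen so that
\begin{equation}
\tr(\Lc^2\theta)=1-3a^2+\tfrac5{100}=0 .
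\label{eq:threshold}
\end{equation}

\begin{proposition}[The threshold channel]
\label{prop:base}
The map $\Lc\otimes\Lc$ is EA. For $K\ne0$, the output $(\Lc\otimes\Lc)(\psi_K)$ lies in the interior of $\Sep$ unless $K$ is a complex multiple of a rotation $R\in SO(3)$.
\end{proposition}

\begin{proof}
The map $\Lc_{1/2}$ is EB by Eq.~\eqref{eq:coherent}, and
\begin{equation}
\Lc_{7/10}(Z)=\tfrac25Z+\tfrac3{10}\big[\Tr(Z)I-Z^T\big]
\label{eq:seven}
\end{equation}
is positive. Since $\Lc_{-t}=\Lc_t\theta$, the map $\Lc_{-1/2}$ is also EB and $\Lc_{-7/10}$ is positive. Using $a^2=\frac12\cdot\frac7{10}$ and the fact that $\Lc_t$ is affine in $t$, one checks that
\begin{equation}
\Lc\otimes\Lc=\sum_{\pm}\frac{3\pm5a}{12}
\big(\Lc_{\pm1/2}\otimes\Lc_{\pm7/10}+\Lc_{\pm7/10}\otimes\Lc_{\pm1/2}\big).
\label{eq:decomp}
\end{equation}
Both weights are positive because $a<3/5$. Lemma~\ref{lem:EBpos} gives the first claim.

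Suppose that the output for $K$ lies on the boundary of $\Sep$. Some block-positive $W\ne0$ then has zero expectation in it, and hence in each of the four terms coming from Eq.~\eqref{eq:decomp}. In particular, $W$ has zero expectation in $(\Lc_{1/2}\otimes\Lc_{7/10})(\psi)$ for both $\psi=\psi_K$ and $\psi=\psi_{\overline K}$. Let $W_n=\bra nW\ket n\ge0$ be the partial expectation on the first system. By Eq.~\eqref{eq:coherent}, for every unit null vector $n$,
\begin{equation}
\Tr\big[W_n\,\Lc_{7/10}(\proj v)\big]=0
\quad\text{for } v=K\overline n\text{ and for }v=\overline K\overline n .
\end{equation}
For $v\ne0$, Eq.~\eqref{eq:seven} shows that $\Lc_{7/10}(\proj v)$ is singular only if $v$ is null. In that case its kernel is $\mathbb C\overline v$.

The projectors $\proj n$ span the Hermitian matrices, because $\Lc_{1/2}$ is surjective. None of the real-analytic functions $W_n$, $Kn$, $\overline Kn$ therefore vanishes identically, and all three are nonzero on a dense set of $n$. On that set, $Kn$ and $\overline Kn$ are null and each spans the range of $W_n$, so they are parallel.

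By continuity, $n^TK^TKn=0$ for every null $n$. The second identity in Eq.~\eqref{eq:coherent} then gives $K^TK=\zeta I$ for some $\zeta\in\mathbb C$. If $\zeta=0$, the range of $K$ consists of null vectors and is thus a line $\mathbb Cu$. This would make $u$ parallel to $\overline u$, whereas a null vector is orthogonal to its conjugate. So $K$ is invertible, and every null vector is an eigenvector of $K^{-1}\overline K$. Any three pairwise nonparallel null vectors are linearly independent, so $K^{-1}\overline K$ is a scalar. Thus $K$ is a multiple of a real matrix, and $K^TK=\zeta I$ makes it a multiple of a rotation.
\end{proof}

At $K=I$ the partially transposed output is, by Eqs.~\eqref{eq:transfer} and \eqref{eq:covchoi},
\begin{equation}
\omega_0=C(\Lc^2\theta)=\tfrac3{20}P_\perp+\tfrac9{25}P_5,
\qquad P_\perp=I-\tfrac13\proj\Omega .
\end{equation}
Its kernel is $\mathbb C\ket\Omega$. The next lemma shows that the PPT test decides separability near this output.

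\begin{lemma}[Local sufficiency of the PPT test]
\label{lem:local}
Every positive operator sufficiently close to $\omega_0$ is separable.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the convex cone generated by the projectors onto product vectors in $\Omega^\perp$. The operator $P_\perp/8$ is the $U\otimes\overline U$-invariant average of all these projectors, and $P_5\in\mathcal C$ by Eq.~\eqref{eq:coherent}.

First, $\omega_0$ is an interior point of $\mathcal C$ within the Hermitian operators on $\Omega^\perp$. Otherwise some nonzero Hermitian $W$ on $\Omega^\perp$ would be nonnegative on $\mathcal C$ and satisfy $\Tr(W\omega_0)=0$. Then $\bra zW\ket z=0$ for all product vectors $z\in\Omega^\perp$, in particular for $z=u\otimes(u\times w)$ with $u,w\in\mathbb C^3$. A polynomial in $(u,w,\overline u,\overline w)$ that vanishes identically has zero coefficients. Hence $\bra{z'}W\ket z=0$ for any two vectors of this form. They span $\Omega^\perp$, so $W=0$, a contradiction.

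Now let $\omega\ge0$ be close to $\omega_0$. Its smallest eigenvalue $b\ge0$ is simple and close to zero, with an eigenvector $\ket N$ for some $N$ close to $I$. The operator $(I\otimes N^\dagger)(\omega-bI)(I\otimes N)$ annihilates $\ket\Omega$ and is close to $\omega_0$, so it belongs to $\mathcal C$. Undoing the filter and adding $bI$ preserves separability.
\end{proof}

\begin{lemma}[Quadratic growth]
\label{lem:hessian}
There is a constant $c_0>0$ such that
\begin{equation}
\tr\big(\Phi_{e^\nu}\Lc\,\Phi_{e^\kappa}\Lc\theta\big)\ge c_0\big(\|\kappa\|^2+\|\nu\|^2\big)
\label{eq:growth}
\end{equation}
for all sufficiently small traceless $\kappa,\nu\in M_3$ such that $\kappa$ has no real antisymmetric part.
\end{lemma}

\begin{proof}
The traceless matrices form the real space $i\mathsf V_1\oplus i\mathsf V_2\oplus\mathsf V_1\oplus\mathsf V_2$. The left side of Eq.~\eqref{eq:growth} is invariant under simultaneous rotation, and under simultaneous complex conjugation, of $\kappa$ and $\nu$. Under these symmetries the four summands are nontrivial, absolutely irreducible, and pairwise inequivalent. The constant term of the Taylor expansion vanishes by Eq.~\eqref{eq:threshold}. By Schur's lemma the linear term vanishes too, and the quadratic term $Q$ does not couple different summands. Moreover, $Q$ is determined by its values at $\kappa=xE$, $\nu=yE$, with $x,y$ real and one matrix $E$ from each summand.

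Let $h(Z)=EZ+ZE^\dagger$, so that $\Phi_{e^{xE}}=e^{xh}$. If $E^\dagger=\pm E$, then $h^\dagger=\pm h$. Put $w_{ij}=w_{ji}=\|\Pi_ih\Pi_j\|_2^2$ and $(\ell_0,\ell_1,\ell_2)=(1,a,\frac1{10})$. Expanding the exponentials gives
\begin{equation}
Q=\pm\sum_{i,j=0}^2(-1)^jw_{ij}\Big[\tfrac12\ell_j^2(x^2+y^2)+\ell_i\ell_j\,xy\Big].
\end{equation}
With $D=\operatorname{diag}(1,-1,0)$, the four cases are
\begin{equation}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
E&\text{nonzero }w_{ij}\ (i\le j)&Q\\ \hline
iS_3&w_{11}=2,\ w_{22}=10&\frac3{10}(x+y)^2\\
iD&w_{12}=6&\frac{51}{50}(x^2+y^2)\\
S_3&w_{01}=\frac83,\ w_{12}=\frac{10}3&\frac3{10}(x^2+y^2)\\
D&w_{02}=\frac83,\ w_{11}=2,\ w_{22}=\frac{14}3&\frac{51}{50}(x^2+y^2)-\frac3{25}xy
\end{array}
\end{equation}
The restriction on $\kappa$ sets $x=0$ in the first row. Hence $Q$ is positive definite, and Taylor's theorem gives Eq.~\eqref{eq:growth}.
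\end{proof}

The real antisymmetric operators on $\mathsf V_2$ split under rotations into spin $1$ and spin $3$. Let $\mathsf W$ be the seven-dimensional spin-$3$ part. Its elements are regarded as maps on $M_3$ that vanish on $\mathsf V_0\oplus\mathsf V_1$. Write $\Xc_R=\Phi_R^{-1}\Xc\Phi_R$.

\begin{lemma}[A chiral perturbation]
\label{lem:chiral}
There exist $\Xc\in\mathsf W$ with $\tr(\Xc\Xc^\dagger)=1$ and $c\in(0,\frac12)$ such that
\begin{equation}
\min_{R\in SO(3)}\tr(\Xc_R\Xc^\dagger)+2c>0 .
\end{equation}
\end{lemma}

\begin{proof}
A rotation by an angle $\vartheta\in[0,\pi]$ has eigenvalues $e^{im\vartheta}$, $|m|\le3$, on $\mathsf W$. The eigenvalue $-1$ occurs only for $\vartheta\in\{\pi/3,\pi/2,\pi\}$, with multiplicity at most four. The rotations by a fixed angle form a two-dimensional manifold. The elements reversed by some rotation therefore lie in the smooth images of three manifolds of dimension at most six, a set of measure zero in $\mathsf W$. Choose a unit vector $\Xc$ outside this set. Then $\tr(\Xc_R\Xc^\dagger)>-1$ for every $R$, and compactness of $SO(3)$ provides $c$.
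\end{proof}

\begin{theorem}[Parallel EA without sequential EB]
\label{thm:main}
For every $d\ge3$ there is a real unital channel $\Lambda$ on $M_d$ such that
\begin{equation}
\boxed{\Lambda\otimes\Lambda\in\EA\quad\text{and}\quad\Lambda\circ\Lambda\notin\EB .}
\end{equation}
The Choi state of $\Lambda\circ\Lambda$ is not even PPT.
\end{theorem}

\begin{proof}
Let $d=3$. With $\Xc$ and $c$ from Lemma~\ref{lem:chiral}, set
\begin{equation}
\Lambda_\varepsilon=\Lc+\varepsilon\Xc+c\,\varepsilon^2\Pi_0 .
\end{equation}
For small $\varepsilon>0$ this map is CP, and $\Lambda_\varepsilon/(1+c\varepsilon^2)$ is a unital channel. It commutes with $\theta$, so it is real and $\Lambda_\varepsilon^T=\Lambda_\varepsilon^\dagger$. Since $\tr\Xc=0$ and $\tr\Xc^2=-1$, Eq.~\eqref{eq:threshold} gives
\begin{equation}
\tr(\Lambda_\varepsilon^2\theta)=(2c-1)\varepsilon^2+c^2\varepsilon^4<0
\end{equation}
for small $\varepsilon$. Thus $C(\Lambda_\varepsilon^2)$ is not PPT.

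For the midpoint, Eqs.~\eqref{eq:transfer} and \eqref{eq:pt} show that the expectation values of the partially transposed outputs are
\begin{equation}
f_\varepsilon(K,M)=\tr\big(\Phi_M\Lambda_\varepsilon\Phi_K\Lambda_\varepsilon^\dagger\theta\big).
\end{equation}
Take $K=Re^\kappa$ and $M=e^\nu R^{-1}$, with $R\in SO(3)$ and $\kappa,\nu$ as in Lemma~\ref{lem:hessian}. Put $t^2=\|\kappa\|^2+\|\nu\|^2$. Covariance of $\Lc$ gives
\begin{equation}
f_\varepsilon=\tr\big[\Phi_{e^\nu}(\Lc+\varepsilon\Xc_R+c\varepsilon^2\Pi_0)\,
\Phi_{e^\kappa}(\Lc+\varepsilon\Xc^\dagger+c\varepsilon^2\Pi_0)\,\theta\big].
\end{equation}
Consider the terms of first order in $\varepsilon$ that are constant or linear in $(\kappa,\nu)$. Each is a rotation-invariant pairing of an element of spin $3$ with an element of spin $0$, $1$, or $2$, and therefore vanishes. Consequently, uniformly in $R$,
\begin{equation}
f_\varepsilon\ge\big[c_0-O(\varepsilon)\big]t^2
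+\varepsilon^2\big[\tr(\Xc_R\Xc^\dagger)+2c-O(t)-O(\varepsilon)\big].
\label{eq:positive}
\end{equation}
By Lemma~\ref{lem:chiral}, this is positive whenever $t$ and $\varepsilon>0$ are small enough.

Suppose now that there were $\varepsilon_j\downarrow0$ and matrices $K_j$ of unit norm for which $(\Lambda_{\varepsilon_j}\otimes\Lambda_{\varepsilon_j})(\psi_{K_j})$ is entangled. Pass to a convergent subsequence. The limiting output is not an interior point of $\Sep$. By Proposition~\ref{prop:base}, the $K_j$ can be rescaled so that $\det K_j=1$ and $K_j\to R\in SO(3)$.

The partially transposed outputs then converge to $(\id\otimes\Phi_R)(\omega_0)$. They are not separable, so by Lemma~\ref{lem:local} they have a negative eigenvalue for large $j$. The corresponding eigenvectors can be chosen to converge to the kernel vector $\ket R$. Hence $f_{\varepsilon_j}(K_j,M_j)<0$ for some $M_j\to R^{-1}$, which may be rescaled to have determinant one.

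By the inverse function theorem, $K_j=R_je^{\kappa_j}$ and $M_j=e^{\nu_j}R_j^{-1}$, where $R_j\in SO(3)$ and $\kappa_j,\nu_j\to0$ are as in Lemma~\ref{lem:hessian}. This contradicts Eq.~\eqref{eq:positive}. Therefore $\Lambda_\varepsilon\otimes\Lambda_\varepsilon$ is EA for all small $\varepsilon>0$.

For $d>3$, apply the qutrit channel to the upper-left $3\times3$ block and add the EB map $Z\mapsto\sum_{j>3}Z_{jj}\proj j$. The sum is a real unital channel, and its tensor square is EA by Lemma~\ref{lem:EBpos}. Its square restricts to the square of the qutrit channel, so its Choi state is not PPT.
\end{proof}

\begin{corollary}[Failure of transpose factorization]
\label{cor:factor}
For every $d\ge3$ there is a unital channel on $M_d$ that does not satisfy Eq.~\eqref{eq:factor} for any positive $\mathcal F$ and any CP $\mathcal E$.
\end{corollary}

\begin{proof}
Take $\Lambda$ from Theorem~\ref{thm:main}. As in Refs.~\cite{MFS,MG}, Eq.~\eqref{eq:factor} would make
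$C(\Lambda^2)=(\mathcal F\otimes\id)(\Lambda\otimes\Lambda)(\mathcal E\otimes\id)(\proj\Omega)$ separable.
\end{proof}

\subsection{An ordering valid in every dimension}

The entanglement in Theorem~\ref{thm:main} was exhibited with an input of Schmidt rank three. For two identical real channels, a smaller rank never suffices.

\begin{theorem}[Parallel EA implies sequential 2-EB]
\label{thm:twoEB}
Let $\Lambda_1$ and $\Lambda_2$ be channels on $M_d$. If $\Lambda_1\otimes\Lambda_1$ and $\Lambda_2\otimes\overline{\Lambda_2}$ are EA, then $\Lambda_2\circ\Lambda_1$ is 2-EB. In particular, every real channel $\Lambda$ satisfies
\begin{equation}
\Lambda\otimes\Lambda\in\EA\;\Longrightarrow\;\Lambda\circ\Lambda\text{ is 2-EB}.
\label{eq:twoEB}
\end{equation}
\end{theorem}

\begin{proof}
Expand a state and a block-positive operator on $\mathbb C^2\otimes\mathbb C^d$ in Pauli matrices, as $\rho=\sum_{\alpha=0}^3\sigma_\alpha\otimes\rho_\alpha$ and $W=\sum_{\alpha=0}^3\sigma_\alpha\otimes W_\alpha$. Put $A_\alpha=\Lambda_1(\rho_\alpha)$ and $B_\alpha=\Lambda_2^\dagger(W_\alpha)$. These matrices are Hermitian, and $A_0,B_0\ge0$. It must be shown that
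\begin{equation}
\tfrac12\Tr\big[W(\id_2\otimes\Lambda_2\Lambda_1)(\rho)\big]=\Tr(A_0B_0)+\sum_{k=1}^3\Tr(A_kB_k)\ge0 .
\label{eq:goal}
\end{equation}
The first step is to prove that, for every $Y>0$,
\begin{equation}
\sum_{k=1}^3\Tr(A_kYA_kY)\le\Tr(A_0YA_0Y),
\qquad
\sum_{k=1}^3\Tr(B_kYB_kY)\le\Tr(B_0YB_0Y).
\label{eq:self}
\end{equation}

The operator $\rho_0\otimes\rho_0-\sum_k\rho_k\otimes\rho_k$ is positive, because it results from projecting the two qubits of $\rho\otimes\rho$ onto the singlet. Its image under $\Lambda_1\otimes\Lambda_1$ is therefore separable. The linear functional $P\otimes P'\mapsto\Tr(PYP'Y)$ is nonnegative on $\Sep$, which gives the first inequality.

Block positivity of $W$ means that $\Tr(PW_0)\ge[\sum_k(\Tr PW_k)^2]^{1/2}$ for all $P\ge0$. By the Cauchy--Schwarz inequality, $W_0\otimes W_0^T-\sum_kW_k\otimes W_k^T$ is then block positive. It has nonnegative expectation in every output of $\Lambda_2\otimes\overline{\Lambda_2}$, so
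$B_0\otimes B_0^T-\sum_kB_k\otimes B_k^T\ge0$. The expectation of this operator in $(Y\otimes I)\ket\Omega$ gives the second inequality.

Adding a positive multiple of $I$ to $A_0$ and $B_0$ preserves Eq.~\eqref{eq:self}. By continuity, it thus suffices to derive Eq.~\eqref{eq:goal} from Eq.~\eqref{eq:self} when $A_0,B_0>0$. The matrix
$Y=A_0^{-1/2}(A_0^{1/2}B_0A_0^{1/2})^{1/2}A_0^{-1/2}$
satisfies $YA_0Y=B_0$. Apply the Cauchy--Schwarz inequality to the triples $Y^{1/2}A_kY^{1/2}$ and $Y^{-1/2}B_kY^{-1/2}$, and then use Eq.~\eqref{eq:self}:
\begin{equation}
\Big[\sum_k\Tr(A_kB_k)\Big]^2
\le\Tr(A_0YA_0Y)\,\Tr(B_0Y^{-1}B_0Y^{-1})
=\big[\Tr(A_0B_0)\big]^2 .
\end{equation}
This proves Eq.~\eqref{eq:goal}.
\end{proof}

\begin{corollary}[Longer uniform lines]
If $\Lambda$ is a real channel on $M_d$, $d\ge2$, and $\Lambda\otimes\Lambda\in\EA$, then $\Lambda^{2(d-1)}\in\EB$.
\end{corollary}

\begin{proof}
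A composition of $d-1$ CP maps on $M_d$ that are each 2-EB is EB, by Theorem~II.1 of Ref.~\cite{CMW}.
\end{proof}

\subsection{An explicit pair of distinct channels}

For $0\le g\le1$, define $\Gamma:M_3\to M_2$ and $\Gamma':M_2\to M_3$ by
\begin{equation}
\Gamma(Z)=\tfrac12\Big[\Tr(Z)I+g\sum_{k=1}^3\Tr(S_kZ)\sigma_k\Big],
\qquad
\Gamma'=\tfrac23\Gamma^\dagger .
\end{equation}
The operator $\sum_kS_k\otimes\sigma_k$ has eigenvalues $1$ and $-2$. Hence $C(\Gamma)=\frac12(I-g\sum_kS_k\otimes\sigma_k)\ge0$, and both maps are channels. Let $\iota:M_2\to M_3$ be the embedding as the upper-left block. Let $\pi:M_3\to M_2$ be the channel that keeps this block and adds $Z_{33}I/2$, so that $\pi\iota=\id_2$.

\begin{theorem}[Both endpoints feasible, midpoint infeasible]
\label{thm:pair}
Let $\frac12<g^2\le\frac{\sqrt5-1}2$, for example $g=3/4$. The qutrit channels $\Lambda_1=\Gamma'\pi$ and $\Lambda_2=\iota\Gamma$ satisfy $\Lambda_1\otimes\Lambda_2\in\EA$. However, $\Lambda_2\circ\Lambda_1$ is not 2-EB, and $\Lambda_1\circ\Lambda_2$ is not EB.
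\end{theorem}

\begin{proof}
The map $\pi\Lambda_2\Lambda_1\iota=\Gamma\Gamma'$ is the qubit depolarizing channel with parameter $2g^2/3>1/3$. It is not EB, so $\Lambda_2\Lambda_1$ is not 2-EB. In the other order, $\Lambda_1\Lambda_2=\Pi_0+\frac23g^2\Pi_1$, and $\tr(\Lambda_1\Lambda_2\theta)=1-2g^2<0$.

It remains to show that $\Gamma^\dagger\otimes\Gamma$ is EA. A pure input in $\mathbb C^2\otimes\mathbb C^3$ involves only a two-dimensional subspace of the qutrit. An entangled output on $\mathbb C^3\otimes\mathbb C^2$ is not PPT, and a negative eigenvector of its partial transpose on the qubit again involves only a two-dimensional subspace of the qutrit. It therefore suffices to prove that $(\Gamma\Phi_{V'})^\dagger\otimes\Gamma\Phi_V$ is EA for all isometries $V,V':\mathbb C^2\to\mathbb C^3$.

Up to a phase and a rotation, a unit vector orthogonal to the range of $V$ is $(\cos\vartheta,i\sin\vartheta,0)$. Rotating the input of $\Gamma$ changes its output only by a unitary. The columns of $V$ may thus be taken to be $(i\sin\vartheta,\cos\vartheta,0)$ and $(0,0,1)$. Then
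\begin{equation}
V^\dagger S_1V=\cos\vartheta\,\sigma_2,\qquad
V^\dagger S_2V=\sin\vartheta\,\sigma_1,\qquad
V^\dagger S_3V=-\sin2\vartheta\,\proj0 .
\end{equation}
On off-diagonal matrices, $\Gamma\Phi_V$ acts with singular values $g|\cos\vartheta|$ and $g|\sin\vartheta|$. On diagonal matrices it acts as
\begin{equation}
\frac12\begin{pmatrix}1-b&1\\1+b&1\end{pmatrix},
\qquad b=g\sin2\vartheta .
\end{equation}
Input and output filters of the form $\operatorname{diag}(x,1/x)$ with $x>0$ leave the off-diagonal action unchanged. They can be chosen so that this matrix has both diagonal entries equal to $p=\frac12\sqrt{1-b}$ and both other entries equal to $q=\frac12\sqrt{1+b}$. The filtered map is $p+q$ times a unital channel, and the squared Bloch singular values of that channel sum to
\begin{equation}
\frac{g^2+(p-q)^2}{(p+q)^2}.
\end{equation}
This is at most one if $g^2\le4pq=\sqrt{1-b^2}$, which follows from $|b|\le g$ and $g^4+g^2\le1$. The same argument applies to $V'$, and taking the adjoint preserves the singular values. Lemma~\ref{lem:FRZ} completes the proof, since invertible local filters do not affect the EA property.
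\end{proof}

\subsection{Failure of the quantitative conjecture for qubits}

Let $\Lambda_1:A\to A'$ and $\Lambda_2:B\to B'$ be qubit channels. Let $\mathcal S$ be the compact set of density operators $X$ on $ABA'B'$ with $X^{T_{A'B'}}\ge0$. Define
\begin{equation}
n_{\mathrm{edge}}=-\lambda_{\min}\big[J(\Lambda_2\circ\Lambda_1)^{T_A}\big],
\qquad
n_{\mathrm{SDP}}=-\min_{X\in\mathcal S}\Tr\big[X\,C(\Lambda_1\otimes\Lambda_2)^{T_{B'}}\big].
\label{eq:sdp}
\end{equation}
When positive, $n_{\mathrm{edge}}$ is the negativity \cite{VW} delivered by a Bell-pair source at the endpoint. When positive, $n_{\mathrm{SDP}}$ is an upper bound on the negativity of every midpoint output, as one sees by restricting $X$ to product states. The numerical conjecture of Ref.~\cite{MFS} is the inequality $n_{\mathrm{edge}}\le n_{\mathrm{SDP}}$.

Let $\eta(Z)=\sigma_2Z^T\sigma_2=\Tr(Z)I-Z$. Conjugation by $\sigma_2$ on $B'$ preserves $\mathcal S$, so the operator in the SDP may be replaced by $C(\Lambda_1)\otimes C(\eta\Lambda_2)$. Denote the Bell projectors by $\phi_\alpha=\frac12\psi_{\sigma_\alpha}$, and put $X_\gamma=\phi_\gamma^{AB}\otimes\phi_\gamma^{A'B'}$ for $\gamma=0,\dots,3$.

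Fix $\mu\in(1/\sqrt3,1)$ and a small $\xi>0$. Let $\Upsilon_1$ and $\Upsilon_2$ be the Pauli channels with Bloch eigenvalues
\begin{equation}
\lambda_k=\lambda+\xi z_k,\qquad \mu_k=\mu+\xi z_k,\qquad
z=(-1,0,1),\qquad \lambda=\frac{1-2\xi^2}{3\mu}.
\end{equation}
Then $\sum_k\lambda_k\mu_k=1$. For small $\xi$, all $\lambda_k$ and $\mu_k$ lie in $(0,1)$ and all Pauli probabilities are positive.

\begin{lemma}[Minimizers at the threshold]
\label{lem:pauli}
Let $G=C(\Upsilon_1)\otimes C(\eta\Upsilon_2)$. For sufficiently small $\xi>0$, one has $\Tr(XG)\ge0$ for all $X\in\mathcal S$, with equality only for convex combinations of the four states $X_\gamma$.
\end{lemma}

\begin{proof}
The Pauli probabilities of $\Upsilon_1$ are $p_0=(1+3\lambda)/4$ and $p_k=(1-\lambda)/4+\xi z_k/2$. Those of $\Upsilon_2$, denoted $q_\alpha$, are obtained by replacing $\lambda$ with $\mu$. They satisfy $p\cdot q=(1+\sum_k\lambda_k\mu_k)/4=1/2$. Put $\hat q_\beta=\frac12-q_\beta$ and
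\begin{equation}
x_{\alpha\beta}=\Tr\big[X(\phi_\alpha^{AA'}\otimes\phi_\beta^{BB'})\big],
\qquad H=\tfrac12\mathbf 1\mathbf 1^T-I,
\end{equation}
where $\mathbf 1=(1,1,1,1)^T$. The identity $(\id\otimes\eta)(\phi_\alpha)=\frac12I-\phi_\alpha$ gives
\begin{equation}
\Tr(XG)=4\,p^Tx\,\hat q .
\label{eq:LP}
\end{equation}
It also shows that both $x$ and $HxH$ have nonnegative entries when $X\in\mathcal S$.

Let $\bar q=(1-\mu)/4$, $u_k=\bar qp_k+\xi^2z_k^2/8$, and $u_0=\bar qp_0+v$, with $v$ to be chosen. Let $\tau=(p_0-q_0)/2-1/4$. Define $4\times4$ matrices $\Sigma$ and $\Delta$ by
\begin{equation}
\Sigma_{\alpha\beta}=u_\alpha-u_\beta+(p_\beta-p_\alpha)q_\beta,
\qquad
\Delta_{k0}=p_k+\tau,\qquad \Delta_{0k}=\hat q_k+\tau\quad(k=1,2,3),
\end{equation}
with all other entries of $\Delta$ equal to zero. Both have zero diagonal. They satisfy
\begin{equation}
p\,\hat q^T=\tfrac12(\Sigma+\Delta)+\tfrac12H(\Sigma-\Delta)H .
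\label{eq:certificate}
\end{equation}
To verify this, use blocks with respect to $\mathbb R\mathbf 1\oplus\mathbf 1^\perp$, on which $H=1\oplus(-I)$. The right side has the diagonal blocks of $\Sigma$ and the off-diagonal blocks of $\Delta$. The entries of $\Sigma$ sum to $4p\cdot q-1=1$, as do those of $p\hat q^T$. Both matrices have the same compression to $\mathbf 1^\perp$ as $-pq^T$. Finally, $\Delta\mathbf 1=p+\tau\mathbf 1$ and $\Delta^T\mathbf 1=\hat q+\tau\mathbf 1$, so the off-diagonal blocks also agree.

For distinct $j,k\ge1$, one has $\Sigma_{jk}=\xi^2(z_j-z_k)^2/8>0$ and $\Delta_{jk}=0$. At $\xi=0$, the remaining off-diagonal entries are
\begin{equation}
\Sigma_{0k}=v,\qquad \Sigma_{k0}=\tfrac13-v,\qquad
\Delta_{0k}=\frac{3\lambda-\mu}8,\qquad \Delta_{k0}=\frac{\lambda-3\mu}8 .
\end{equation}
Here $|\Delta_{0k}|+|\Delta_{k0}|=(\lambda+\mu)/4<1/3$, because $\lambda=1/(3\mu)$ and $1/3<\mu<1$. Hence $v$ can be chosen so that $\Sigma_{\alpha\beta}>|\Delta_{\alpha\beta}|$ for all $\alpha\ne\beta$ and all small $\xi>0$. Equations~\eqref{eq:LP} and \eqref{eq:certificate} now give $\Tr(XG)\ge0$, with equality only if $x$ is diagonal.

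If $x$ is diagonal, then $X$ is supported on the joint $+1$ eigenspace of $\sigma_1^{\otimes4}$ and $\sigma_3^{\otimes4}$. This space is invariant under permutations of the qubits, so it also has the basis $\ket{\phi_\gamma}_{AB}\ket{\phi_\gamma}_{A'B'}$. A nonzero off-diagonal entry of $X$ in this basis would give the partial transpose, taken in the Bell basis of $A'B'$, a nonzero principal $2\times2$ block with zero diagonal. This is excluded for $X\in\mathcal S$, so $X$ is a mixture of the $X_\gamma$.
\end{proof}

\begin{theorem}[Unbounded endpoint advantage in negativity]
\label{thm:neg}
For every $m>0$ there are qubit channels $\Lambda_1$ and $\Lambda_2$ such that
\begin{equation}
n_{\mathrm{edge}}>m\,n_{\mathrm{SDP}}>0 .
\end{equation}
\end{theorem}

\begin{proof}
Fix $\mu$ and $\xi$ as in Lemma~\ref{lem:pauli}, and fix $r\in(0,1)$. For small $\delta>0$, let $\Upsilon_{1,\delta}$ be the Pauli channel with Bloch eigenvalues $(1+\delta)\lambda_k$. Define positive-definite matrices
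\begin{equation}
Y_0=I+\frac r{\sqrt3}(\sigma_1+\sigma_2+\sigma_3),\qquad
Y_1=\Upsilon_2(Y_0),\qquad Y_2=\Upsilon_{1,\delta}(Y_1),
\end{equation}
and CP maps
\begin{equation}
\Lambda_1=\Phi_{Y_1^{1/2}}\,\Upsilon_{1,\delta}\,\Phi_{Y_2^{-1/2}},
\qquad
\Lambda_2=\Phi_{Y_0^{1/2}}\,\Upsilon_2\,\Phi_{Y_1^{-1/2}} .
\end{equation}
Pauli channels are self-adjoint, so $\Lambda_i^\dagger(I)=I$ and both maps are channels.

\emph{Endpoint.} The two inner filters cancel in $\Lambda_2\Lambda_1$. Therefore
\begin{equation}
J(\Lambda_2\Lambda_1)^{T_A}=\tfrac14\,\Phi_{Y_2^{-1/2}\otimes Y_0^{1/2}}
\Big(I+(1+\delta)\sum_k\lambda_k\mu_k\,\sigma_k\otimes\sigma_k\Big).
\end{equation}
Apply $Y_2^{1/2}\otimes Y_0^{-1/2}$ to the normalized singlet. The resulting vector gives the expectation $-\delta/4$, and its squared norm is $[1+(1+\delta)r^2/3]/\det Y_0$. Hence
\begin{equation}
\liminf_{\delta\downarrow0}\frac{n_{\mathrm{edge}}}{\delta}\ge\frac3{16}\det Y_0 .
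\label{eq:edgebound}
\end{equation}

\emph{Midpoint.} Write $C(\Upsilon_{1,\delta})\otimes C(\eta\Upsilon_2)=G+\delta G'$, where $G'$ does not depend on $\delta$. Each $X_\gamma$ has $x=I/4$. The formula \eqref{eq:LP}, applied with the probabilities of $\Upsilon_{1,\delta}$, gives $\Tr[X_\gamma(G+\delta G')]=-\delta/4$. Thus $\Tr(X_\gamma G')=-1/4$.

The filters enter through $C(\Lambda_1)\otimes C(\eta\Lambda_2)=N_\delta^{-1/2}(G+\delta G')N_\delta^{-1/2}$, where, in the order $ABA'B'$,
\begin{equation}
N_\delta=Y_2^T\otimes Y_1^T\otimes Y_1^{-1}\otimes\eta(Y_0)^{-1}.
\end{equation}
Conjugation by an invertible product operator maps the cone over $\mathcal S$ onto itself. It follows that
\begin{equation}
n_{\mathrm{SDP}}=\max_{X\in\mathcal S}\frac{-\Tr(XG)-\delta\Tr(XG')}{\Tr(XN_\delta)} .
\end{equation}
The choice $X=X_\gamma$ shows that $n_{\mathrm{SDP}}>0$. A maximizer therefore satisfies $0\le\Tr(XG)\le-\delta\Tr(XG')$. By Lemma~\ref{lem:pauli}, every limit point of maximizers as $\delta\downarrow0$ is a mixture of the $X_\gamma$. Dropping the nonpositive term $-\Tr(XG)$ gives
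\begin{equation}
\limsup_{\delta\downarrow0}\frac{n_{\mathrm{SDP}}}{\delta}\le\frac1{4\min_\gamma\Tr(X_\gamma N_0)} .
\end{equation}

Put $e_k=\Tr[\phi_\gamma(\sigma_k\otimes\sigma_k)]\in\{1,-1\}$. The Bell projectors are real, and $Y^{-1}=\eta(Y)/\det Y$ for $2\times2$ matrices. These facts give
\begin{equation}
\Tr(X_\gamma N_0)=
\frac{\big(1+\frac{r^2}3\sum_ke_k\lambda_k\mu_k^2\big)\big(1-\frac{r^2}3\sum_ke_k\mu_k\big)}{\det Y_0\,\det Y_1}.
\label{eq:weights}
\end{equation}
The first factor in the numerator is at least $2/3$. Every Bell state has $e_1e_2e_3=-1$, so at most two of the signs are positive and the second factor is at least $1/3$. Therefore $\limsup n_{\mathrm{SDP}}/\delta\le\frac98\det Y_0\det Y_1$.

Finally, $\det Y_1=1-\frac{r^2}3\sum_k\mu_k^2\le1-r^2\mu^2$. Together with Eq.~\eqref{eq:edgebound}, this yields
\begin{equation}
\liminf_{\delta\downarrow0}\frac{n_{\mathrm{edge}}}{n_{\mathrm{SDP}}}\ge\frac1{6(1-r^2\mu^2)} .
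\end{equation}
Choose $r$ and $\mu$ so close to one that the right side exceeds $m$. Then choose $\xi$, and lastly $\delta$, sufficiently small.
\end{proof}

\section{Consequences for source placement}

Theorem~\ref{thm:main} and the qubit theorem of Ref.~\cite{MG} determine the range of validity of Eq.~\eqref{eq:ordering}: for $d\ge2$, it holds for all channels on $M_d$ if and only if $d=2$. From $d=3$ onward, there are uniform lines on which either endpoint is feasible and the midpoint is not.

On a uniform line with real noise, Theorem~\ref{thm:twoEB} shows that such an advantage requires a source of Schmidt number at least three. The channel of Theorem~\ref{thm:main} is real, so the number two in Eq.~\eqref{eq:twoEB} is optimal. On a nonuniform line, Theorem~\ref{thm:pair} shows that a single Bell pair can already give the endpoint an advantage. That advantage is nevertheless limited, by a constant independent of the dimension.

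\begin{proposition}[Dimension-independent fidelity bound]
\label{prop:fidelity}
Let $\Lambda_1$ and $\Lambda_2$ be channels on $M_d$ with $\Lambda_1\otimes\Lambda_2\in\EA$. Let $\mathcal E:M_2\to M_d$ and $\mathcal F:M_d\to M_2$ be CP, with $\Psi=\mathcal F\Lambda_2\Lambda_1\mathcal E\ne0$. Then
\begin{equation}
F=\frac{\Tr[\phi_0\,C(\Psi)]}{\Tr C(\Psi)}\le\frac{1+\sqrt3}4 .
\end{equation}
The value $F=\sqrt5/4$ is attained for $d=3$.
\end{proposition}

\begin{proof}
For any two maps of the stated form,
$\Psi\otimes\Psi'=(\mathcal F\Lambda_2\otimes\mathcal F')(\Lambda_1\otimes\Lambda_2)(\mathcal E\otimes\Lambda_1\mathcal E')$ is EA. The twirled map $\int\Phi_U\Psi\Phi_{U^\dagger}\,dU$ therefore has an EA tensor square. It is a positive multiple of the depolarizing channel with parameter $q=(4F-1)/3$. Applying its tensor square to $\phi_0$ gives $q^2\le1/3$, which is the stated bound. The map $\Gamma\Gamma'$ in Theorem~\ref{thm:pair} has $F=(1+2g^2)/4$, and this equals $\sqrt5/4$ at the largest allowed $g$.
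\end{proof}

For qubit lines, the midpoint is feasible whenever an endpoint is, but Theorem~\ref{thm:neg} shows that it may deliver far less negativity. The mechanism appears in Eq.~\eqref{eq:weights}. The nonunital part of the noise has components along all three principal axes, and no Bell state is positively correlated along all three. In these examples both negativities are of order $\delta$. It is their ratio that is large.

\section{Relation to earlier EA, EB, and composition results}

The closest earlier results are Refs.~\cite{MFS,MG}, which introduced the comparison, the factorization criterion, and the qubit theorem. Filippov, Ryb\'ar, and Ziman had shown that, for a unital qubit channel, $\Lambda\otimes\Lambda\in\EA$ if and only if $\Lambda^2\in\EB$ \cite{FRZ}. Theorem~\ref{thm:main} shows that the forward direction fails for unital qutrit channels, and Theorem~\ref{thm:twoEB} supplies a replacement for real channels. The inequalities \eqref{eq:self} are weighted matrix versions of the condition in Lemma~\ref{lem:FRZ}. A related Hilbert--Schmidt condition appears in the work of La Piana and M\"uller-Hermes on maps between Lorentz cones \cite{LPMH}.

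Several tools are taken from elsewhere. Certifying EA by a decomposition into terms with an EB factor, as in Eq.~\eqref{eq:decomp}, follows Refs.~\cite{FRZ,FZ}. The cone $\mathcal C$ in Lemma~\ref{lem:local} is one of the faces of the separable cone studied by Chen and \DJ okovi\'c \cite{CD}. Passing between nonunital and Pauli channels by filters is the method of Refs.~\cite{FFK,MG}. The reduction of the SDP for Pauli channels to the constraints on $x$ and $HxH$ appears in M\"uller-Hermes's study of decomposable Pauli diagonal maps \cite{MH}. The four-qubit subspace in Lemma~\ref{lem:pauli} is the support of Smolin's state \cite{Smolin}.

Transposing a channel exchanges the two parties of its Choi operator. Corollary~\ref{cor:factor} is thus related to the states of Ref.~\cite{HHHsym}, which cannot be swapped by local operations and classical communication. The obstruction found here persists under postselection. Recent counterexamples to the PPT-squared conjecture \cite{OAI} also give compositions that are not EB, but from a different premise. The channel in Theorem~\ref{thm:main} is not PPT, since its square is not.

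\section{Scope and outlook}

Theorem~\ref{thm:pair} is fully explicit. Theorems~\ref{thm:main} and \ref{thm:neg} use sufficiently small perturbations, and no numerical range for the small parameters is claimed.

Three questions remain. The first is whether Eq.~\eqref{eq:twoEB} holds for channels that are not real; the proof uses $\Lambda\otimes\overline\Lambda$ as well as $\Lambda\otimes\Lambda$. The second is the supremum of the endpoint fidelities compatible with an infeasible midpoint, which Proposition~\ref{prop:fidelity} places between $\sqrt5/4$ and $(1+\sqrt3)/4$. The third is the largest additive gap between the endpoint and midpoint negativities on a qubit line.

\section{Conclusion}

The implication $\Lambda_1\otimes\Lambda_2\in\EA\Rightarrow\Lambda_2\circ\Lambda_1\in\EB$ is specific to qubits. It fails in every higher dimension for two identical unital channels, so both factorization questions of Ref.~\cite{MG} have negative answers. For identical real channels it remains true in every dimension once EB is replaced by 2-EB, and this Schmidt-number bound is sharp. The SDP inequality conjectured in Ref.~\cite{MFS} fails for qubits by an unbounded factor, so the feasibility ordering for qubit lines does not extend to an ordering of negativities.

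\end{document}
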